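\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{definition}{Definition}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\one}{\mathbf{1}}

\title{Testing Biased Randomization Assumptions Without Sample Splitting: Bounding $p$-Values for Arbitrary Statistics in Matched Observational Studies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract}: The residual sensitivity value of a matched-pair study is obtained by inverting tests of a biased randomization assumption with parameter $\Gamma$. The bounding $p$-values of \citet{chen2021} require fixed scores, so their classifier is trained on one part of the sample and evaluated on another. They left open the case of a classifier trained on the full sample. We give finite-sample bounding $p$-values for an arbitrary statistic, without assuming independence across pairs. We then determine the price of training on the full sample when $\Gamma>1$. For a classifier with $M$ possible labelings, the worst-case price is asymptotically $\log_\Gamma M$ correctly classified pairs. For real-valued scores from a class with finite entropy integral, we find the limit of the sharp worst-case $p$-value and a finite-sample bound that attains it. The usual normal critical value needs no correction exactly when no two distinct scores agree in sign. For linear scores in $d=o(I)$ Gaussian covariates and $I$ pairs, the sharp correction is asymptotic to $\sqrt{\pi\Gamma/2}\,d/\{(\Gamma-1)\sqrt I\}$, whereas the Scheff\'e critical value grows like $\sqrt d$. Finally, approximating the sharp $p$-value for general statistics is NP-hard.

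\section{Introduction}

\subsection{Matched studies and the biased randomization assumption}
A matched-pair study is usually analyzed as though a fair coin had selected the treated unit of each pair. This randomization assumption (RA) can fail when matching is inexact. The classification permutation test (CPT) of \citet{gagnon2019} detects such a failure by training a classifier to predict treatment from covariates. It compares the fit with the fits obtained by retraining on permuted labels.

\citet{chen2021} asked how large the failure is. They tested the biased RA, under which the odds of treatment within a pair lie between $1/\Gamma$ and $\Gamma$, and called the smallest $\Gamma$ not rejected the residual sensitivity value (RSV). Their Proposition~1 is the bound of \citet{rosenbaum1987} for a sum of fixed scores. Their Proposition~2 is a two-sided version for a clustering-based test (CBT).

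\subsection{Moving beyond fixed scores}
To keep the scores fixed, the sample-splitting CPT (SS-CPT) of \citet{chen2021} trains on each part of the sample, tests on the other, and applies a Bonferroni correction. Their Section~3 leaves open how to obtain a bounding $p$-value for the original, or vanilla, CPT. The difficulty is that the least favorable assignment mechanism is one of $2^I$ candidates, and for a retrained classifier there is no monotonicity to identify it.

The same difficulty arises in sensitivity analysis with several outcomes. There, a linear combination chosen from the data is handled either by a Scheff\'e or chi-bar-squared critical value, which grows with the dimension \citep{rosenbaum2016,cohen2020,frazier2026}, or by splitting the sample \citep{bekerman2026}. Supplementary Material A reviews this work and the origins of the ideas we use.

\subsection{Our contribution}
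Theorem~\ref{thm:any} answers the open question. It bounds the null distribution of any statistic, allows dependence across pairs, and contains Proposition~1 of \citet{chen2021} as a special case. Proposition~\ref{prop:cbt} replaces their Proposition~2 by the exact worst case, which is about half as large when $\Gamma>1$.

A valid bound need not be sharp, so we then study the sharp one. Theorem~\ref{thm:acc} does so for classification accuracy, Theorem~\ref{thm:scores} for general classes of real-valued scores, and Theorem~\ref{thm:linear} for linear scores in growing dimension. Each has matching upper and lower bounds. They show that for $\Gamma>1$ one can often keep both the full sample and the normal critical value. The ideal result would be an efficiently computable sharp bound for every statistic. Theorem~\ref{thm:hard} shows that none exists unless $\mathrm P=\mathrm{NP}$.

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:any} treats arbitrary statistics. Sections~\ref{sec:acc} and~\ref{sec:scores} treat accuracy and real-valued scores. Section~\ref{sec:rsv} concerns the RSV and computation, and Section~\ref{sec:disc} discusses limitations. Proofs are collected in Supplementary Material B.

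\section{Biased randomization assumptions and the sharp bounding $p$-value}
\label{sec:setup}
There are $I$ pairs. Unit $ij$ has covariates $\mathbf x_{ij}$ and treatment indicator $Z_{ij}$, with $Z_{i1}+Z_{i2}=1$. Let $V_i=Z_{i1}-Z_{i2}\in\{\pm1\}$. Probabilities concerning $V$ are conditional on the covariates and the matching. For $\Gamma\ge1$ put
\[
\kappa=\frac{\Gamma}{1+\Gamma},\qquad \theta=\frac{\Gamma-1}{\Gamma+1},\qquad \sigma=\sqrt{1-\theta^2}.
\]

\begin{assumption}[Biased RA]\label{as:ind}
The $V_i$ are independent and $|EV_i|\le\theta$ for all $i$.
\end{assumption}

This is Assumption~2 of \citet{chen2021}, and the RA is the case $\Gamma=1$. Matching can make pairs dependent, so we also consider a weaker assumption.

\begin{assumption}[Biased RA without independence]\label{as:seq}
$|E(V_i\mid V_1,\dots,V_{i-1})|\le\theta$ for all $i$.
\end{assumption}

A statistic is any function $T:\{\pm1\}^I\to\mathbb R$. It may depend on the covariates and on a random seed, on which we condition. For $s\in\{\pm1\}^I$, let $P_s$ be the law with independent coordinates and $EV_i=\theta s_i$. Under Assumption~\ref{as:ind}, $P(T\ge t)$ is affine in each $EV_i$. Its largest possible value is therefore the \emph{sharp bounding $p$-value}
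\[
p^*_\Gamma(t)=\max_{s\in\{\pm1\}^I}P_s(T\ge t).
\]
Any upper bound on $p^*_\Gamma$, evaluated at the observed $T$, is a valid $p$-value. We fix $\alpha\in(0,1)$ and write $z_\alpha=\Phi^{-1}(1-\alpha)$ and $H_a(k)=P\{\mathrm{Binomial}(I,a)\ge k\}$. The norm $\|\cdot\|$ is Euclidean.

\section{Bounding $p$-values for an arbitrary statistic}
\label{sec:any}

\subsection{Two general bounds}
Let $B_i\sim\mathrm{Bernoulli}(\theta)$ and let $\varepsilon_i$ be uniform signs, all independent. Call pair $i$ \emph{free} if $B_i=1$. We randomize the other pairs and maximize over the free ones:
\[
T^+=\max\{T(v): v_i=\varepsilon_i\text{ whenever }B_i=0\}.
\]
Also let $\psi_\Gamma:[0,1]\to[0,1]$ be the piecewise linear function through the points $(H_{1/2}(k),H_\kappa(k))$, $k=0,\dots,I+1$. It is continuous and strictly increasing.

\begin{theorem}[Bounding $p$-values for any statistic]\label{thm:any}
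Suppose Assumption~\ref{as:seq} holds with $\Gamma\ge1$.
\begin{enumerate}[(a)]
\item For every $T$ and $t$, $P(T\ge t)\le P(T^+\ge t)$. If, for some $s$, $T(v)$ is nondecreasing in each $s_iv_i$, then $P(T^+\ge t)=p^*_\Gamma(t)$.
\item Let $U$ be any $p$-value, possibly randomized, that is valid under the RA. Then $P(U\le u)\le\psi_\Gamma(u)$ for all $u\in[0,1]$, so $\psi_\Gamma(U)$ is a valid $p$-value. This conversion is the best possible: if $g:[0,1]\to[0,1]$ is nondecreasing and $g(U)$ is valid under Assumption~\ref{as:ind} for every such $U$, then $g\ge\psi_\Gamma$.
\end{enumerate}
\end{theorem}

For $T=\sum_{i,j}Z_{ij}q_{ij}$ with fixed scores, part (a) is exactly the bound in Proposition~1 of \citet{chen2021}. At $\Gamma=1$, both parts reduce to the permutation test. If $T$ is the largest number of pairs classified correctly by a member of some class, then $T^+$ is simple to simulate: count the free pairs as correct, and retrain on the remaining pairs with random labels.

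Part (b) needs no maximization. It converts the vanilla CPT $p$-value of any classifier into a bounding $p$-value at every $\Gamma$. To reject at a fixed $\Gamma>1$, however, $U$ must be exponentially small in $I$, which is beyond the resolution of ordinary Monte Carlo. One remedy is the counting bound of Section~\ref{sec:acc}. Another is the following form of the identity of \citet{jarzynski1997}.

\begin{proposition}[Annealed permutation $p$-value]\label{prop:anneal}
Fix real numbers $\lambda_1,\dots,\lambda_K$. Let $v^0=V$, and draw $v^k$ from $v^{k-1}$ using a Markov kernel that is reversible for the weights $\exp\{\lambda_kT(v)\}$. Then
\[
U=\min\Big[1,\ \exp\Big\{\sum_{k=1}^K\lambda_k\big(T(v^k)-T(v^{k-1})\big)\Big\}\Big]
\]
is valid under the RA. Hence $\psi_\Gamma(U)$ is valid under Assumption~\ref{as:seq}.
\end{proposition}

For example, each step may be a Metropolis swap of the labels in one pair, at the cost of one retraining, with $\lambda_k$ decreasing to zero. Validity does not depend on how well the chain mixes.

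\subsection{The sharp two-sided bound for the CBT}
In the CBT, one unit of each pair is selected without using the treatment labels, and $N$ is the number of selected units that are treated.

\begin{proposition}[Sharp two-sided $p$-value]\label{prop:cbt}
For an integer $k>I/2$, the largest value of $P(N\ge k\text{ or }N\le I-k)$ under Assumption~\ref{as:ind} is $H_\kappa(k)+H_{1-\kappa}(k)$.
\end{proposition}

Proposition~2 of \citet{chen2021} gives $2H_\kappa(k)$. Termwise comparison shows that $H_{1-\kappa}(k)\le\Gamma^{-(2k-I)}H_\kappa(k)$, so their factor $2$ essentially disappears when $\Gamma>1$.

\section{The vanilla CPT based on accuracy}
\label{sec:acc}
Suppose the classifier is trained on all pairs and returns predictions $\hat s\in\mathcal S$. Here $\mathcal S\subset\{\pm1\}^I$ does not depend on $V$ and $|\mathcal S|\le M$. The training rule is arbitrary. Let $T=\#\{i:\hat s_i=V_i\}$. For a class of Vapnik--Chervonenkis dimension $d\ge1$, the Sauer--Shelah lemma allows $M=(eI/d)^d$.

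\begin{theorem}[Price of retraining]\label{thm:acc}\leavevmode
\begin{enumerate}[(a)]
\item Under Assumption~\ref{as:seq}, for integers $1\le k\le t\le I$,
\[
P(T\ge t)\le\psi_\Gamma\big(\min\{1,MH_{1/2}(t)\}\big).
\]
The right side is at most $H_\kappa(t-k)$ whenever $\{(t-k+1)/(I-t+k)\}^k\ge M$.
\item Fix $\Gamma>1$ and let $\log M=o(I)$. Let $t^*$ be the least integer $t$ such that $p_\Gamma^*(t)\le\alpha$ for every $\mathcal S$ with $|\mathcal S|\le M$ and every training rule. Then
\[
t^*=\kappa I+z_\alpha\sqrt{\kappa(1-\kappa)I}+\{1+o(1)\}\log_\Gamma M+o(\sqrt I).
\]
The critical value given by part (a) has the same expansion.
\end{enumerate}
\end{theorem}

Thus it suffices to subtract about $\log_\Gamma M$ from the number of correct predictions and use the binomial bound for fixed scores. The uncorrected bound is asymptotically valid for all such classifiers if and only if $\log M=o(\sqrt I)$. Sample splitting is not needed in either case.

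\section{The vanilla CPT based on real-valued scores}
\label{sec:scores}

\subsection{Compatible scores}
Represent scores $q_{ij}$ by the unit vector $f\in\mathbb R^I$ proportional to $(q_{i1}-q_{i2})_{i\le I}$. The standardized deviate in Proposition~1 of \citet{chen2021} is then
\[
T_f=\frac{\ip fV-\theta\|f\|_1}{\sigma}.
\]
Suppose the fitted scores $\hat f$ belong to a set $F$ of unit vectors that does not depend on $V$. Whatever the fitting rule, $T_{\hat f}\le T_F:=\sup_{f\in F}T_f$. In this section $p^*_\Gamma$ refers to $T_F$.

If two scores have opposite signs on a pair, the bias in that pair cannot favor both. We measure this conflict by
\[
\Delta(f,g)=\sum_i\omega(f_i,g_i),\qquad \omega(a,b)=|a|+|b|-|a+b|=2\min(|a|,|b|)\one\{ab<0\}.
\]

\begin{definition}[Compatibility]
A set $C\subset F$ is \emph{$u$-compatible} if $\theta\Delta(f,g)\le2u$ for all $f,g\in C$. A set $C$ of functions on a probability space with law $Q$ is \emph{compatible} if $fg\ge0$ holds $Q$-almost surely for all $f,g\in C$.
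\end{definition}

For asymptotics, let $x_i=(\mathbf x_{i1},\mathbf x_{i2})$, which may change with $I$, and let $Q_I$ be the empirical law of $x_1,\dots,x_I$. Write $Qh=\int h\,dQ$. Let $F$ consist of the vectors $(f(x_i))_{i\le I}$ scaled to unit length, with $f$ in a fixed class $\mathcal F$. The covariates need not be a random sample.

\begin{condition}[Regular score class]\label{cond}
There is a probability law $Q$ such that:
\begin{enumerate}[(i)]
\item $\mathcal F$ is compact in $L^2(Q)$, and each $f\in\mathcal F$ has $Qf^2=1$ and $\max_i|f(x_i)|=o(\sqrt I)$;
\item $Q_Ih-Qh\to0$ uniformly over $f,g\in\mathcal F$, for $h=fg$, $h=|fg|$ and $h=\omega(f,g)$;
\item for all large $I$, the $r$-covering number of $\mathcal F$ in $L^2(Q_I)$ is at most $\mathcal N(r)$, where $\int_0^1\sqrt{\log\mathcal N(r)}\,dr<\infty$;
\item if $f,g\in\mathcal F$ and $fg\ge0$ holds $Q$-almost surely, then $f(x_i)g(x_i)\ge0$ for all $i$.
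\end{enumerate}
\end{condition}

Part (iv) holds if the functions are continuous and the $x_i$ lie in the support of $Q$. Let $G$ be the centered Gaussian process on $\mathcal F$ with covariance $Qfg$.

\begin{theorem}[An asymptotically sharp bounding $p$-value]\label{thm:scores}\leavevmode
\begin{enumerate}[(a)]
\item Let $F$ be any set of unit vectors and let $w=E\sup_{f\in F}\ip f\varepsilon$. For all $\Gamma\ge1$, $u>0$ and $t$,
\[
p^*_\Gamma(t)\le\overline p_{\Gamma,u}(t):=\sup_{C\ u\text{-compatible}}P(T_C^+\ge t)+\exp\{-(u+\sigma t-2w)_+^2/8\},
\]
where $T_C^+=\sigma^{-1}\sup_{f\in C}\sum_i\{(B_i-\theta)|f_i|+(1-B_i)\varepsilon_if_i\}$.
\item Fix $\Gamma>1$ and assume Condition~\ref{cond}. If $u\to\infty$ and $u=o(\sqrt I)$, then for every $t$ both $p^*_\Gamma(t)$ and $\overline p_{\Gamma,u}(t)$ converge to
\[
p_\infty(t)=\sup\Big\{P\Big(\max_{f\in C}G_f\ge t\Big):C\subset\mathcal F\text{ nonempty, finite and compatible}\Big\}.
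\]
\end{enumerate}
\end{theorem}

At $\Gamma=1$ one must correct for the whole class. At every $\Gamma>1$ one need only correct for its worst compatible subset.

\begin{corollary}[When no correction is needed]\label{cor:free}
Fix $\Gamma>1$ and assume Condition~\ref{cond}. Consider the test that treats the fitted scores as fixed and rejects when $T_{\hat f}\ge z_\alpha$. It has asymptotic level $\alpha$, uniformly over Assumption~\ref{as:ind} and over fitting rules, if and only if no two members of $\mathcal F$ that are distinct in $L^2(Q)$ are compatible.
\end{corollary}

\subsection{Linear scores}
Let $q_{ij}=\beta^\top\mathbf x_{ij}$, as for the linear predictor of a logistic regression, and let $D_i=\mathbf x_{i1}-\mathbf x_{i2}\in\mathbb R^d$. Then $F$ is the unit sphere of the column space of the matrix $A$ with rows $D_i^\top$.

Suppose first that $d$ is fixed and that the $D_i$ are independent draws from a law with finite, nonsingular second moment matrix. The class is then a compact finite-dimensional family of continuous functions, and Condition~\ref{cond} holds almost surely by the uniform strong law. If the support contains a neighborhood of the origin, any two distinct normalized scores have opposite signs on an open cone of positive probability. Corollary~\ref{cor:free} then replaces the Scheff\'e value $\sqrt{\chi^2_{d,1-\alpha}}$ by $z_\alpha$. The same conclusion applies when $D_i$ is a vector of signed outcome scores. Discrete covariates behave differently: if two coordinates $D^{(1)},D^{(2)}$ take values in $\{-1,0,1\}$, then $D^{(1)}$ and $D^{(1)}+D^{(2)}$ are compatible, and $p_\infty$ must be used.

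The next result gives the sharp correction in growing dimension. Its $o_P$ terms refer to the law of the covariates.

\begin{theorem}[Sharp critical value for linear scores]\label{thm:linear}
Fix $\Gamma>1$. Let the $D_i$ be independent $N(0,\Sigma)$ vectors with $\Sigma$ nonsingular, and let $d=o(I)$. Then
\[
\inf\{t:p^*_\Gamma(t)\le\alpha\}=z_\alpha+\{1+o_P(1)\}\frac{\sqrt{\pi\Gamma/2}}{\Gamma-1}\cdot\frac d{\sqrt I}+o_P(1).
\]
In particular, $z_\alpha$ is asymptotically valid for every fitting rule if and only if $d=o(\sqrt I)$.
\end{theorem}

For $I=1000$, $d=10$, $\Gamma=2$ and $\alpha=0.05$, the leading terms give $2.21$, against the Scheff\'e value $4.28$. This evaluates an asymptotic formula and is not a finite-sample guarantee.

\section{The residual sensitivity value and the limits of computation}
\label{sec:rsv}

\subsection{The RSV without sample splitting}
Each finite-sample bounding $p$-value $\overline p_\Gamma$ above defines an RSV, $\inf\{\Gamma\ge1:\overline p_\Gamma\ge\alpha\}$. If the corresponding assumption holds at $\Gamma_0$, the RSV can exceed $\Gamma_0$ only when $\overline p_{\Gamma_0}<\alpha$. It is therefore a lower confidence bound of level $1-\alpha$. In the following setting the underlying test has the largest possible limiting power.

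\begin{corollary}[Oracle power]\label{cor:power}
Fix $\Gamma>1$ and $h>0$. Let $\log M=o(\sqrt I)$, and let $\hat s$ maximize accuracy over $\mathcal S$. Suppose the $V_i$ are independent with $EV_i=(\theta+h\sigma/\sqrt I)s_i$ for some $s\in\mathcal S$. The test of Theorem~\ref{thm:acc}(a) has limiting power $\Phi(h-z_\alpha)$. No level-$\alpha$ test of Assumption~\ref{as:ind} has larger limiting power, even if $s$ is known.
\end{corollary}

By comparison, SS-CPT with equal halves and with the true $s$ as its classifier has limiting power $1-\{1-\Phi(h/\sqrt2-z_{\alpha/2})\}^2$. At $\alpha=0.05$ this is $0.66$ when the power in Corollary~\ref{cor:power} is $0.80$.

\subsection{No efficient sharp bound for all statistics}
The bound $\overline p_{\Gamma,u}$ searches over compatible subsets, which are the cliques of a graph. A difficulty of this kind is unavoidable.

\begin{theorem}[Hardness]\label{thm:hard}
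Fix a rational $\Gamma>1$ and $\delta\in(0,1/2)$. The input is an integer $t$ and a list of vectors $f\in\{-1,0,1\}^I$, all with the same number of nonzero entries. Let $T=\max_f\#\{i:f_iV_i=1\}$. It is NP-hard to distinguish $p^*_\Gamma(t)\le\delta$ from $p^*_\Gamma(t)\ge1-\delta$.
\end{theorem}

This $T$ is an increasing affine function of $T_F$ for the normalized list. At $\Gamma=1$, ordinary Monte Carlo separates the two cases.

\section{Discussion: Summary, limitations, and extensions}
\label{sec:disc}
The biased RA can be tested in finite samples with any statistic, without sample splitting and without independence. For $\Gamma>1$, fitting the scores on the full sample costs much less than the usual multiplicity corrections suggest, because one pattern of bias cannot favor scores of conflicting signs.

Several limitations remain. Proposition~\ref{prop:cbt} and Theorems~\ref{thm:scores} and~\ref{thm:linear} use independence, and the constant in Theorem~\ref{thm:linear} is derived for Gaussian covariates. The asymptotic results hold for fixed $\Gamma>1$ and are not uniform as $\Gamma\downarrow1$, so the finite-sample bounds should be used near $1$. Theorem~\ref{thm:any}(a) needs the exact maximum $T^+$ or an upper bound on it, and a local optimum does not suffice. We prove validity but no power guarantee for Proposition~\ref{prop:anneal}. Sharp analogues for matched sets with several controls are left open.

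\appendix
\section*{Supplementary Material A: Detailed Literature Review}
\citet{rosenbaum2012} obtained an exact bound for a choice between two signed-rank statistics, and \citet{howard2021} gave a finite-sample bound that is uniform over a family of them. Those families are compatible in our sense, so one assignment mechanism is least favorable for all their members. For several outcomes, \citet{fogarty2016} exploited the fact that one pattern of bias must serve all outcomes at once. They used it to improve the statistic, whereas we use it to reduce the critical value. Sample splitting in sensitivity analysis goes back to \citet{heller2009}, and \citet{gui2026} choose the split adaptively. \citet{zhang2024} discuss computational hardness of worst-case $p$-values in the different setting of continuous exposures.

Several of our tools come from other fields. Assumption~\ref{as:seq} is the source model of \citet{santha1986}, and the coupling through free pairs is related to the tampering model of \citet{austrin2014}. The curve $\psi_\Gamma$ is the Neyman--Pearson curve of the sign test, and its extremality under adaptive bias parallels the composition theorem of \citet{kairouz2015}. The identity behind Proposition~\ref{prop:anneal} also underlies annealed importance sampling \citep{neal2001}. Proposition~\ref{prop:cbt} is in the tradition of \citet{hoeffding1956}. The order of the correction in Theorem~\ref{thm:acc} reflects the fast rates for classification under bounded noise \citep{massart2006}. That the limit law of a test depends on the local shape of the null set is due to \citet{chernoff1954}, and \citet{bontemps2012} used smoothness of a convex set to obtain normal limits in set-identified regression.

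\section*{Supplementary Material B: Proofs}

\subsection*{B.1: Proofs of Theorem~\ref{thm:any} and Proposition~\ref{prop:anneal}}
\begin{proof}[Proof of Theorem~\ref{thm:any}]
(a) The case $\theta=0$ is immediate. Otherwise write $\mu_i=E(V_i\mid V_1,\dots,V_{i-1})$ and generate $V$ sequentially as follows. If $B_i=0$, set $V_i=\varepsilon_i$. If $B_i=1$, use fresh randomness to draw a sign with mean $\mu_i/\theta\in[-1,1]$. Since $(B_i,\varepsilon_i)$ is independent of the past, the conditional mean of $V_i$ is $\mu_i$. Thus $V$ has the required law, and $T(V)\le T^+$. In the monotone case, the maximum defining $T^+$ is attained by setting $v_i=s_i$ on the free pairs. The resulting vector has law $P_s$.

(b) We show that, for every $\varphi:\{\pm1\}^I\to[0,1]$,
\begin{equation}\label{eq:np}
E\varphi(V)\le\psi_\Gamma\Big(2^{-I}\sum_v\varphi(v)\Big).
\end{equation}
Maximize $E\varphi(V)$ under Assumption~\ref{as:seq} by backward induction. At each history the objective is affine in the next conditional mean. Hence some maximizing law has conditional means $\theta s_i(V_1,\dots,V_{i-1})$, where each $s_i$ takes values $\pm1$. The map $\iota(v)=(s_i(v_1,\dots,v_{i-1})v_i)_{i\le I}$ is a bijection of the cube, as it can be inverted one coordinate at a time. Under the maximizing law, $\iota(V)$ has independent coordinates with mean $\theta$. Also, $\varphi\circ\iota^{-1}$ has the same uniform average as $\varphi$.

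The likelihood ratio of this product law to the uniform law is nondecreasing in the number of positive coordinates. By the Neyman--Pearson lemma, the randomized sign test is most powerful, and its power at level $u$ is $\psi_\Gamma(u)$. This proves \eqref{eq:np}.

Taking $\varphi(v)=P(U\le u\mid V=v)$ gives $P(U\le u)\le\psi_\Gamma(u)$. Validity follows because $\psi_\Gamma$ is an increasing bijection. For optimality, let $U$ be the randomized sign test $p$-value. Under $P_{(1,\dots,1)}$,
\[
g(u)\ge P\{g(U)\le g(u)\}\ge P(U\le u)=\psi_\Gamma(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:anneal}]
Let $R_k$ be the $k$th kernel and let $W=\exp[\sum_k\lambda_k\{T(v^{k-1})-T(v^k)\}]$. Reversibility gives $R_k(v,v')e^{\lambda_k\{T(v)-T(v')\}}=R_k(v',v)$. So under the RA,
\[
EW=2^{-I}\sum_{v^0,\dots,v^K}\prod_{k=1}^KR_k(v^k,v^{k-1})=1,
\]
where we sum over $v^0,v^1,\dots$ in that order. Markov's inequality shows that $U=\min(1,1/W)$ is valid.
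\end{proof}

\subsection*{B.2: Proof of Proposition~\ref{prop:cbt}}
\begin{proof}
Relabel the units so that the first of each pair is selected. The event is then $\{|\sum_iV_i|\ge h\}$, where $h=2k-I\ge1$. By symmetry it suffices to consider $P_s$ where $s$ has at least as many positive as negative entries. We show that changing a negative entry to a positive one does not decrease the probability.

Suppose $s$ has $l+1$ negative entries, and remove one of them. Write the sum of the other coordinates as $X=Y+R$. Here $Y$ is the sum over $l$ negative and $l$ positive entries, and $R$ is the sum over the remaining positive entries. The variable $Y/2$ is a difference of two independent $\mathrm{Binomial}(l,\kappa)$ variables. It is symmetric and log-concave, hence unimodal. Also $P(R=r)=\Gamma^rP(R=-r)$. Thus, for $x\ge0$,
\[
P(X=x)-P(X=-x)=\sum_{r>0}\{P(R=r)-P(R=-r)\}\{P(Y=x-r)-P(Y=x+r)\}\ge0.
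\]
Since $X$ has the parity of $h-1$, changing the removed entry alters the probability by
\[
\theta\{P(|X+1|\ge h)-P(|X-1|\ge h)\}=\theta\{P(X=h-1)-P(X=1-h)\}\ge0.
\]
Iterating, the maximum is attained at $s=(1,\dots,1)$, where it equals $H_\kappa(k)+H_{1-\kappa}(k)$.
\end{proof}

\subsection*{B.3: Proofs of Theorem~\ref{thm:acc} and Corollary~\ref{cor:power}}
\begin{proof}[Proof of Theorem~\ref{thm:acc}]
(a) Under the RA, a union bound gives $P(T\ge t)\le MH_{1/2}(t)$. The first claim follows from \eqref{eq:np}. For $l\ge j\ge1$ we have $\binom I{l-1}\ge\binom Il\,j/(I-j+1)$. Summing over $l$ gives $H_{1/2}(j-1)\ge H_{1/2}(j)\,j/(I-j+1)$. Applying this for $j=t-k+1,\dots,t$,
\[
H_{1/2}(t-k)\ge\Big(\frac{t-k+1}{I-t+k}\Big)^kH_{1/2}(t)\ge MH_{1/2}(t).
\]
Now use $\psi_\Gamma(H_{1/2}(t-k))=H_\kappa(t-k)$.

(b) Let $t_0$ be the least integer with $H_\kappa(t_0)\le\alpha$. Then $t_0=\kappa I+z_\alpha\sqrt{\kappa(1-\kappa)I}+o(\sqrt I)$ and $(t_0+1)/(I-t_0)\to\Gamma$. Fix $\eta\in(0,1/5)$ and let $k=1+\lceil(1+\eta)\log_\Gamma M\rceil=o(I)$. For large $I$, part (a) applies with $t=t_0+k$. So $t^*$ and the critical value from part (a) are both at most $t_0+k$.

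For the lower bound, work under $P_{(1,\dots,1)}$ and let $N=\#\{i:V_i=1\}\sim\mathrm{Binomial}(I,\kappa)$. A constant classifier gives $t^*\ge t_0$, which settles the case of bounded $M$. Passing to subsequences, assume $M\to\infty$.

Call a block of $\ell$ pairs \emph{reversed} if its sum of $V_i$ is at most $-\theta\ell$. By Cram\'er's theorem this has probability $\Gamma^{-\theta\ell\{1+o(1)\}}$ as $\ell\to\infty$, because the Kullback--Leibler divergence between $\mathrm{Bernoulli}(\kappa)$ and $\mathrm{Bernoulli}(1-\kappa)$ is $\theta\log\Gamma$. Put $n=\lceil\Gamma^{(1+\eta)\theta\ell}\rceil$. Fix $\ell$ so large that $n$ disjoint blocks contain a reversed one with probability at least $1-\eta$, and $\log_\Gamma(n+1)\le(1+2\eta)\theta\ell$.

Form $J=\lfloor\log M/\log(n+1)\rfloor$ disjoint groups of $n$ blocks. They occupy $O(\log M)=o(I)$ pairs. Let $\mathcal S$ consist of the vectors obtained from $(1,\dots,1)$ by negating at most one block per group, so that $|\mathcal S|=(n+1)^J\le M$. Negating a reversed block adds at least $\theta\ell$ correct predictions. By the law of large numbers, with probability tending to one the most accurate member of $\mathcal S$ has
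\[
T\ge N+(1-2\eta)J\theta\ell\ge N+(1-5\eta)\log_\Gamma M.
\]
The central limit theorem for $N$ gives $t^*\ge t_0+(1-5\eta)\log_\Gamma M-o(\sqrt I)$. Let $\eta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:power}]
We have $T\ge N:=\#\{i:V_i=s_i\}$, where $N\sim\mathrm{Binomial}\{I,\kappa+h\sigma/(2\sqrt I)\}$. The critical value is $t_0+o(\sqrt I)$, and $\sigma^2=4\kappa(1-\kappa)$. So the limiting power is at least $\Phi(h-z_\alpha)$. Any valid test has level $\alpha$ under $P_s$. The most powerful test of $P_s$ against the true law rejects for large $N$ and has this same limiting power.
\end{proof}

\subsection*{B.4: Proofs of Theorem~\ref{thm:scores} and Corollary~\ref{cor:free}}
For $f\in\mathbb R^I$ let $m_s(f)=\|f\|_1-\ip fs=2\sum_i(-s_if_i)_+\ge0$. We use the identities
\begin{equation}\label{eq:m}
\sigma T_f=\ip f{V-\theta s}-\theta m_s(f),\qquad m_s(f)+m_s(g)=\Delta(f,g)+m_s(f+g).
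\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:scores}(a)]
Fix $s$ and let $C_s=\{f\in F:\theta m_s(f)\le u\}$. By \eqref{eq:m}, $C_s$ is $u$-compatible. Let $Y=\sup_{f\in F}\ip f{V-\theta s}$. If $T_F\ge t$, then either $T_{C_s}\ge t$ or $Y\ge\sigma t+u$. By Theorem~\ref{thm:any}(a), the first event has $P_s$-probability at most $P(T_{C_s}^+\ge t)$. Maximizing over the free pairs gives the stated formula for $T^+_C$.

For the second event, let $V'$ be an independent copy of $V$. Symmetrization gives
\[
EY\le E\sup_f\sum_i\varepsilon_i|V_i-V_i'|f_i\le2w.
\]
The last step holds because $E\sup_f\sum_i\varepsilon_ia_if_i$ is convex and even in each $a_i$. A convex $1$-Lipschitz function of independent $[0,1]$-valued variables exceeds its mean by $x\ge0$ with probability at most $e^{-x^2/2}$ \citep[Theorem~6.10]{blm2013}. Since $Y$ is a convex $1$-Lipschitz function of $V\in[-1,1]^I$, rescaling gives $P_s(Y\ge2w+x)\le e^{-x^2/8}$.
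\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scores}(b)]
By part (a), it suffices to show $\liminf p_\Gamma^*(t)\ge p_\infty(t)\ge\limsup\overline p_{\Gamma,u}(t)$.

\emph{Lower bound.} Let $C\subset\mathcal F$ be finite and compatible. By (iv) there are signs $s_i$ with $s_if(x_i)\ge0$ for all $f\in C$ and all $i$. Thus $m_s$ vanishes on $C$. Under $P_s$, each $V_i$ has variance $\sigma^2$. By \eqref{eq:m}, (i), (ii) and Lindeberg's theorem, $(T_f)_{f\in C}$ converges in law to $(G_f)_{f\in C}$. Hence $\liminf p^*_\Gamma(t)\ge P(\max_CG_f\ge t)$.

\emph{Upper bound.} For $f\in\mathcal F$ define
\[
X_I(f)=\frac1{\sigma\sqrt I}\sum_i\{(B_i-\theta)|f(x_i)|+(1-B_i)\varepsilon_if(x_i)\}.
\]
The summands are independent and centered. By Hoeffding's inequality, $X_I$ has sub-Gaussian increments in the $L^2(Q_I)$ metric. Dudley's bound \citep[Corollary~2.2.8]{vw1996} controls its expected modulus of continuity by the entropy integral. By (ii), the $L^2(Q_I)$ metric converges uniformly to the $L^2(Q)$ metric. Together with (iii), this shows that $X_I$ is asymptotically equicontinuous in $L^2(Q)$ and that $\sup_{\mathcal F}|X_I|=O_P(1)$. The same bound shows that $w=O(1)$ and that $G$ has a continuous version with $E\sup|G_f|<\infty$. In particular, the exponential term in $\overline p_{\Gamma,u}$ tends to zero.

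Let $C_I\subset\mathcal F$ index nonempty $u$-compatible sets that attain the supremum in $\overline p_{\Gamma,u}(t)$ up to $o(1)$. Since $\mathcal F$ is compact, every subsequence has a further subsequence along which the closures of $C_I$ converge in Hausdorff distance to a nonempty compact set $C$. We work along it.

As $Q_If^2\to1$ uniformly, $u$-compatibility gives
\[
\sup_{f,g\in C_I}Q_I\omega(f,g)\le\{1+o(1)\}\frac{2u}{\theta\sqrt I}\to0.
\]
By (ii) and the continuity of $Q\omega(f,g)$ in $L^2(Q)$, we get $Q\omega(f,g)=0$ for all $f,g\in C$. So $C$ is compatible.

The covariance of $X_I(f)$ and $X_I(g)$ is $(\theta Q_I|fg|+Q_Ifg)/(1+\theta)$, which tends to $Qfg$ for $f,g\in C$. Lindeberg's theorem and equicontinuity now give
\[
T^+_{C_I}=\sup_{f\in C}X_I(f)+o_P(1)\ \Longrightarrow\ \sup_{f\in C}G_f.
\]
The supremum of a separable centered Gaussian process with unit variances and finite expected supremum has no atoms \citep[Theorem~2.1]{cck2014}. Hence $P(T^+_{C_I}\ge t)\to P(\sup_CG_f>t)$. Exhausting a countable dense subset of $C$ by finite sets shows that this limit is at most $p_\infty(t)$.
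\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:free}]
If compatible sets are single points of $L^2(Q)$, then $p_\infty(z_\alpha)=\alpha$, and $T_{\hat f}\le T_F$ gives the claim. Conversely, let $f,g$ be distinct and compatible. Then $0\le Qfg<1$, so $P\{\max(G_f,G_g)\ge z_\alpha\}>\alpha$. By the lower bound just proved, the rule that picks the larger of $T_f$ and $T_g$ has limiting size above $\alpha$.
\end{proof}

\subsection*{B.5: Proof of Theorem~\ref{thm:linear}}
The column space of $A$ is unchanged by a linear change of covariates, so take $\Sigma$ to be the identity. Put $c_0=(2\pi)^{-1/2}$, $\nu=d/I$ and
\[
a_\Gamma=\frac{\sigma}{4\theta c_0}=\frac{\sqrt{\pi\Gamma/2}}{\Gamma-1}.
\]
We may assume $d\ge\log I$. Indeed, for smaller $d$ the upper bound follows by adding columns, and the lower bound follows from the central limit theorem for a single score. Standard Gaussian tail bounds show that, with probability tending to one, all singular values of $A$ are $\{1+o(1)\}\sqrt I$ and $\max_i\|D_i\|=o(\sqrt I)$. On that event, $\sup_{f\in F}\max_i|f_i|=o(1)$.

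\begin{lemma}[Curvature]\label{lem:curv}
Fix $\lambda\in(0,1/2)$. With probability tending to one, uniformly over $f,f^\circ\in F$ with $\rho=\|f-f^\circ\|\ge\nu^{3/4}$,
\[
\Delta\{(1-\lambda)f^\circ,\lambda f\}\ge\{1-o(1)\}\,c_0\lambda(1-\lambda)\sqrt I\,\rho^2.
\]
\end{lemma}

\begin{proof}
Let $Q$ be the standard Gaussian law and $Q_I$ the empirical law of the $D_i$. We use the relative Vapnik--Chervonenkis inequality \citep[Theorem~5.1]{bbl2005}: for a class of sets with shatter coefficients $S(\cdot)$, with probability at least $1-\delta$ every set $E$ in the class satisfies
\[
Q(E)-Q_I(E)\le2\sqrt{Q(E)\{\log S(2I)+\log(4/\delta)\}/I}.
\]
For intersections of two open half-spaces, $S(2I)\le\{2eI/(d+1)\}^{2(d+1)}$. With $\delta=e^{-d}$, the right side is at most $\eta_I\sqrt{Q(E)}$, where $\eta_I=O\{\sqrt{\nu\log(1/\nu)}\}$.

Take unit vectors $\beta,\beta^\circ\in\mathbb R^d$ with $r=\|\beta-\beta^\circ\|>0$. Put $a=(1-\lambda)D^\top\beta^\circ$ and $b=\lambda D^\top\beta$, viewed as functions of $D$. Then
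\[
\omega(a,b)=2\int_0^\infty\big[\one\{a>y,\,b<-y\}+\one\{a<-y,\,b>y\}\big]\,dy.
\]
Project $D$ onto a plane containing $\beta$ and $\beta^\circ$. Each event in the integrand confines the projection to a wedge of angle at most $\pi r/2$ and forces its length to exceed $2y/r$. The direction and length are independent, so each event has probability at most $(r/4)e^{-2y^2/r^2}$. Integrating the relative inequality over $y$ gives $Q_I\omega(a,b)\ge Q\omega(a,b)-O(\eta_Ir^{3/2})$. Moreover,
\[
Q\omega(a,b)=2c_0\{1-\|(1-\lambda)\beta^\circ+\lambda\beta\|\}=2c_0\big\{1-\sqrt{1-\lambda(1-\lambda)r^2}\big\}\ge c_0\lambda(1-\lambda)r^2.
\]
For $r\ge\nu^{3/4}/2$ we have $\eta_I/\sqrt r\to0$ uniformly, so the error term is $o(r^2)$.

Finally, write $f=A\beta/\|A\beta\|$ and $f^\circ=A\beta^\circ/\|A\beta^\circ\|$. The singular value bounds give
\[
\rho^2\le\frac{\|A(\beta-\beta^\circ)\|^2}{\|A\beta\|\,\|A\beta^\circ\|}\le\{1+o(1)\}r^2,\qquad
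\Delta\{(1-\lambda)f^\circ,\lambda f\}\ge\{1-o(1)\}\sqrt I\,Q_I\omega(a,b).
\]
Combining these inequalities proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
\emph{Upper bound.} Fix $\lambda\in(0,1/2)$ and covariates for which the preceding conclusions hold. All estimates in this part are uniform in $s$. Let $f^\circ$ minimize $m_s$ over $F$; it does not depend on $V$.

For $f\in F$ put $\rho=\|f-f^\circ\|$, $h=(1-\lambda)f^\circ+\lambda f$ and $\Delta_f=\Delta\{(1-\lambda)f^\circ,\lambda f\}$. By homogeneity, $m_s(h)\ge\|h\|m_s(f^\circ)$. So \eqref{eq:m} gives
\[
\lambda m_s(f)\ge\Delta_f+(\|h\|-1+\lambda)m_s(f^\circ).
\]
If $\rho\le1$, then $\ip f{f^\circ}\ge0$ and $\|h\|\ge1-\lambda$, whence $m_s(f)\ge\Delta_f/\lambda$. For every $\rho$ we have $\|h\|\ge1-2\lambda$ and $m_s(f^\circ)\le m_s(f)$, whence $m_s(f)\ge\Delta_f/(2\lambda)$.

Let $\Pi$ be the orthogonal projection onto the column space of $A$, and let $\xi=\Pi(V-\theta s)$. Under $P_s$, $\|\xi\|^2$ has mean $\sigma^2d$ and variance $O(\operatorname{tr}\Pi^2)=O(d)$. Thus $\|\xi\|^2=\{1+o(1)\}\sigma^2d$ with probability tending to one. On that event we bound
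\[
\sigma T_f-\ip{f^\circ}\xi\le\rho\|\xi\|-\theta m_s(f)
\]
in three ranges, using Lemma~\ref{lem:curv} in the last two.
\begin{itemize}
\item If $\rho<\nu^{3/4}$, the right side is at most $\nu^{3/4}\|\xi\|=o(d/\sqrt I)$.
\item If $\nu^{3/4}\le\rho\le1$, it is at most $\rho\|\xi\|-\{1-o(1)\}\theta c_0(1-\lambda)\sqrt I\rho^2$. Maximizing over $\rho$ gives $\{1+o(1)\}\sigma^2d/\{4\theta c_0(1-\lambda)\sqrt I\}$.
\item If $\rho>1$, it is at most $2\|\xi\|-c\sqrt I$ for a constant $c>0$. This is negative for large $I$.
\end{itemize}
Therefore, with $P_s$-probability tending to one,
\[
T_F\le\frac{\ip{f^\circ}{V-\theta s}}\sigma+\{1+o(1)\}\frac{a_\Gamma\,d}{(1-\lambda)\sqrt I}.
\]
Since $\max_i|f_i^\circ|=o(1)$, the Berry--Esseen theorem shows that the first term is asymptotically standard normal, uniformly in $s$. Letting $\lambda\downarrow0$ proves the upper bound.

\emph{Lower bound.} Write $A=(x,A')$, where $x$ is the first column. Let $s_i=\operatorname{sign}(x_i)$, draw $V$ from $P_s$, and put $a=V-\theta s$. We first work with the joint law of $(A,V)$, under which $A'$ is independent of $(x,V)$.

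The vector $g=A'^\top a/\|a\|$ is standard Gaussian in $\mathbb R^{d-1}$. Let $y=A'g/\|g\|$, so that $\ip ya=\|g\|\,\|a\|$. Given $(x,V)$, the projection of the columns of $A'$ orthogonal to $a$ is independent of $g$. After enlarging the probability space, we may therefore write
\[
y=\zeta+\Big(\|g\|-\frac{\ip\zeta a}{\|a\|}\Big)\frac a{\|a\|},
\]
where $\zeta$ is standard Gaussian in $\mathbb R^I$ and independent of $(x,V,g)$. Since $1-\theta\le|a_i|\le2$, we have $\max_i|y_i-\zeta_i|=O_P(\sqrt\nu)=o_P(1)$.

Let $\tau=\sigma\sqrt\nu/(2\theta c_0)$ and $h=x+\tau y$. Then $h/\|h\|\in F$, $\|h\|=\{1+o_P(1)\}\sqrt I$, and
\[
\ip hV-\theta\|h\|_1=\ip xa+\tau\|g\|\,\|a\|-\theta m_s(h).
\]
The middle term is $\{1+o_P(1)\}\tau\sigma\sqrt{dI}=\{1+o_P(1)\}\sigma^2d/(2\theta c_0)$. For the last term, fix $\eta>0$. With probability tending to one,
\[
m_s(h)=2\sum_i(-\tau s_iy_i-|x_i|)_+\le2\sum_i\{\tau(\eta-s_i\zeta_i)-|x_i|\}_+.
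\]
The summands on the right are independent, and the density of $|x_i|$ is at most $2c_0$. So the right side has mean at most $2c_0I\tau^2E(\eta+\zeta_1)_+^2$ and variance $O(I\tau^3)=o(d^2)$. Letting $\eta\downarrow0$ gives
\[
\theta m_s(h)\le\{1+o_P(1)\}\theta c_0I\tau^2=\{1+o_P(1)\}\frac{\sigma^2d}{4\theta c_0}.
\]
Consequently,
\[
T_F\ge\frac{\ip xa}{\sigma\|x\|}+\{1-o_P(1)\}\frac{a_\Gamma\,d}{\sqrt I}-o_P(1).
\]
Conditionally on $A$, the first term is asymptotically standard normal by the Berry--Esseen theorem. By Markov's inequality, events with joint probability tending to zero have conditional probability $o_P(1)$. The lower bound on the critical value follows.
\end{proof}

\subsection*{B.6: Proof of Theorem~\ref{thm:hard}}
\begin{proof}
Let $k$ be the size of the largest independent set in a graph on $n$ vertices. It is NP-hard to distinguish $k\le n^{1/4}$ from $k\ge n^{3/4}$ \citep{hastad1999,zuckerman2007}.

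Given the graph, put $L=2n^2$ and $N=nL$. We construct one vector $f^v$ for each vertex $v$. For each edge $\{v,v'\}$ create a block of $L$ pairs, on which one of $f^v,f^{v'}$ equals $1$ and the other equals $-1$. For each vertex $v$ create a further block of $N-L\deg(v)$ pairs, on which $f^v=1$. All other entries are zero. Every vector then has $N$ nonzero entries, and $I$ is polynomial in $n$.

Let $t$ be the largest integer for which $a:=P\{\mathrm{Binomial}(N,\kappa)\ge t\}\ge n^{-1/2}$. It is computable in polynomial time because $\kappa$ is rational. The binomial point probabilities are $O(n^{-3/2})$. So for large $n$ we have $a\le2n^{-1/2}$ and, by the central limit theorem, $t\ge\kappa N$. Put $N_v=\#\{i:f_i^vV_i=1\}$.

The vectors of an independent set have disjoint supports, so some $s$ agrees with all of them. Under that $P_s$, their counts are independent $\mathrm{Binomial}(N,\kappa)$ variables. Hence $p^*_\Gamma(t)\ge1-(1-a)^k$.

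Conversely, fix any $s$. Call $v$ \emph{good} if fewer than $L/2$ nonzero entries of $f^v$ disagree with $s$. Each entry of $s$ in an edge block disagrees with one of the two endpoints, so the good vertices form an independent set. Every vertex has $P_s(N_v\ge t)\le a$. A vertex that is not good has $EN_v\le\kappa N-\theta L/2$, and Hoeffding's inequality gives
\[
P_s(N_v\ge t)\le\exp\{-\theta^2L^2/(2N)\}=e^{-\theta^2n}.
\]
Altogether,
\[
1-e^{-k/\sqrt n}\le p^*_\Gamma(t)\le\frac{2k}{\sqrt n}+ne^{-\theta^2n}.
\]
The right side tends to zero if $k\le n^{1/4}$, and the left side tends to one if $k\ge n^{3/4}$.
\end{proof}

\end{document}
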